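\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title{Sign-Splitting Elimination for Solving\\ Dense and Sparse Symmetric Indefinite Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cholesky factorization is stable, and its cost and fill are known before it starts. Existing symmetric indefinite factorizations give up at least one of these guarantees. We develop a deterministic method, sign-splitting elimination, that keeps them by allowing orthogonal transformations on small sets of variables. For a sparse matrix with fronts of order at most $f$, the method enlarges each front by at most a factor of five, and its growth factor is at most $23\sqrt f$, whatever the dimension. This gives a backward stable, inertia-revealing factorization in $O(n\beta^2)$ flops for bandwidth $\beta$ and $O(n\tau^2)$ flops for treewidth $\tau$. For a dense matrix and any $K$, the method takes $n^3/3+O(n^3/K)$ flops, and its growth factor is bounded by a function of $K$ alone. We also show that randomized complete pivoting, which was proposed to reconcile speed and stability, can have growth $e^{\Omega(n/\log n)}$ with high probability, contrary to its published analysis.
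\end{abstract}

\section{Introduction}

Linear systems $Ax=y$ in which $A\in\R^{n\times n}$ is symmetric with eigenvalues of both signs arise in constrained optimization, mixed finite elements, wave propagation and shifted eigenvalue problems. Many of these applications also need the inertia of $A$, that is, its numbers of positive, negative and zero eigenvalues. A definite matrix can be factored stably in any order, so the order can be chosen for speed and sparsity alone. The basic question about indefinite matrices is whether a stability guarantee can be had at the same price.

For dense matrices, the Bunch--Kaufman algorithm \cite{BK} and Aasen's algorithm \cite{Aasen} match the $n^3/3$ flops of Cholesky factorization. The first can have exponential element growth \cite{DT}, and the classical bound for the second is also exponential. Complete pivoting \cite{BP,Bunch} and rook pivoting \cite{AGL} have quasi-polynomial bounds. Shah and Urschel \cite{SU} showed that both of these strategies attain quasi-polynomial growth in Gaussian elimination. They also proved that a row order with polynomial growth exists, without an efficient way to find it. Feng, Xiao and Gu \cite{FXG} proposed randomized complete pivoting (RCP) to obtain a quasi-polynomial bound at nearly the cost of Bunch--Kaufman. Householder tridiagonalization has no growth, but takes four times as many flops.

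For sparse matrices the conflict is sharper. The multifrontal method \cite{DR} delays unsafe pivots, and there is no useful a priori bound on how many it delays. Static pivoting \cite{SG} bounds the fill by perturbing the matrix. For band matrices, snap-back pivoting \cite{IT} and retraction \cite{Kaufman} preserve the band, but their known growth bounds are exponential. Sparse QR is stable, but it has the fill of $A^TA$ and does not give the inertia. The factorization in \cite{DCT} gives the inertia within the fill of QR, with no stability guarantee. In exact arithmetic, congruence factorizations whose cost is governed by the treewidth were found by F\"urer, Hoppen and Trevisan \cite{FHT} and by Solomonik \cite{Sol}. The latter paper leaves their numerical stability open.

In this paper we compute a factorization $A=QLDL^TQ^T$, where $L$ is lower triangular, $D$ is diagonal with entries $\pm1$, and $Q$ is a product of permutations and small orthogonal matrices. We prove three results.
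\begin{enumerate}
\item For every sparse symmetric matrix and every binary assembly tree with front orders $f_v\le f$, the factorization takes $O(\sum f_v^3)$ flops and $O(\sum f_v^2)$ storage. Its growth factor is at most $23\sqrt f$, and it is backward stable (Theorems \ref{Th:cost}, \ref{Th:sparse} and \ref{Th:fp}).
\item For every dense symmetric matrix and every integer $1\le K\le n$, it takes $n^3/3+O(n^3/K)$ flops. Its growth factor is at most $(4K)^{36K}$, and it is backward stable (Theorems \ref{Th:cost}, \ref{Th:dense} and \ref{Th:fp}). Thus $(1/3+o(1))n^3$ flops suffice to keep the growth below any prescribed function that tends to infinity with $n$.
\item With a sketch of $p\ge C\ln n$ rows, RCP can have element growth $e^{\Omega(n/p)}$ with high probability (Theorem \ref{Th:rcp}). The growth bounds stated in \cite{FXG} are therefore false.
\end{enumerate}
We know of no earlier method with the guarantees of the first result, even for band matrices. The method is not a pure pivoting strategy, and we make no claim about what permutations alone can achieve. The constant in the dense bound is far too large to be of practical use, and we report no numerical experiments.

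Some ingredients are familiar. Rotating variables so that most of them decouple from a boundary is the basis of null-space methods and of ULV factorizations \cite{CGP,XXC}. Choosing rows from a tall panel underlies the block Aasen method \cite{Ballard} and LU with panel rank-revealing pivoting \cite{KDGG}, whose growth bound at block size $n/K$ is $n^{O(K)}$. The new step is to decouple the positive and the negative eigenspaces \emph{separately}, so that the eliminations which follow take place in semidefinite matrices.

Section \ref{Sec:prelim} fixes the notation and recalls the multifrontal method. Section \ref{Sec:alg} gives the algorithms and their operation counts. Section \ref{Sec:analysis} bounds the growth and the rounding errors, and ends with the counterexample for RCP. Section \ref{Sec:concl} concludes.

\section{Preliminaries and Background}\label{Sec:prelim}

\subsection{Preliminaries}
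We write $\|\cdot\|$ for the 2-norm and $\sigma_i(\cdot)$ for the $i$th largest singular value. Throughout, $A\ne0$ and
\[
a=\|A\|_{1,2}=\max_j\|A(:,j)\|\le\|A\|.
\]
A \emph{signature matrix} is a diagonal matrix with entries $\pm1$.

As is customary, a symmetric eigendecomposition or SVD of order $m$ is counted as $O(m^3)$ flops. With divide and conquer \cite{GE}, only a lower-order root-finding term depends on the precision.

Let $u$ be the unit roundoff. We ignore overflow and underflow. For dense operations on matrices with dimensions at most $m$, the symbol $\varepsilon$ denotes a quantity bounded by $u$ times a fixed polynomial in $m$. It may change from line to line. We use the following standard facts \cite{Higham,GVL}.
\begin{itemize}
\item A computed symmetric eigendecomposition or SVD of $F$ is exact for some $F+\delta F$ with $\|\delta F\|\le\varepsilon\|F\|$. The exact orthogonal factors are within $\varepsilon$ of the computed ones.
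\item The same holds for Householder QR, and the perturbation of each column is at most $\varepsilon$ times the norm of that column.
\item Matrix products and triangular solves satisfy the usual componentwise error bounds.
\end{itemize}

\subsection{The Factorization and Its Growth Factor}
Our algorithms proceed in stages. Stage $s$ takes the current reduced matrix $S$, initially $A$. It produces an orthogonal $Q_s$, a lower trapezoidal $L_s$ with $k\ge0$ columns, a signature matrix $D_s$, and the next reduced matrix $S'$, such that
\begin{equation}\label{Eq:stage}
Q_s^T(S+\Delta_s)Q_s=L_sD_sL_s^T+\diag(0_k,S').
\end{equation}
The symmetric matrix $\Delta_s$ represents rounding errors and is zero in exact arithmetic.

\begin{lemma}\label{Le:compose}
If the last reduced matrix is empty, then $A+\Delta A=QLDL^TQ^T$, where $Q$ is orthogonal, $L$ is lower triangular, $D=\diag(D_s)$, and $\Delta A$ is symmetric with $\|\Delta A\|\le\sum_s\|\Delta_s\|$. Block column $s$ of $L$ is $L_s$, with its trailing rows orthogonally transformed.
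\end{lemma}
\begin{proof}
By induction, $S'+\Delta'=Q'L'D'L'^TQ'^T$. Substitute this in \eqref{Eq:stage} and apply the congruence $\diag(I_k,Q')$, which leaves the leading triangle of $L_s$ unchanged.
\end{proof}

The factors are stored stage by stage. In exact arithmetic, a column of $L$ with zero diagonal entry will be entirely zero. By Sylvester's law, the zero columns then count the zero eigenvalues of $A$, and the remaining entries of $D$ give the rest of the inertia.

Small reduced matrices do not by themselves imply stability \cite{Higham97}, so our growth factor includes $L$.
\begin{definition}
Let $M_s$ be the dense matrix on which stage $s$ operates. The growth factor is
\[
\rho=\max_s\ \max\left(\|M_s\|,\|L_s\|^2\right)/\|A\|.
\]
\end{definition}

\subsection{The Multifrontal Method}
An \emph{assembly tree} for $A$ is a rooted tree with at most two children per node, together with a partition of $\{1,\dots,n\}$ into possibly empty sets $P_v$, one for each node. We require that $a_{ij}=0$ for $i\in P_v$ and $j\in P_w$, unless $v=w$ or one node is an ancestor of the other.

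The \emph{boundary} $B_v$ consists of the indices $j$ owned by proper ancestors of $v$ such that $a_{ij}\neq0$ for some $i$ owned by the subtree rooted at $v$. The root has empty boundary, and $B_w\subseteq P_v\cup B_v$ for each child $w$ of $v$. Let
\[
f_v=|P_v|+|B_v|,\qquad f=\max_vf_v,\qquad N=\text{the number of nodes}.
\]
Multifrontal Cholesky factorization visits children before parents. At $v$ it assembles a dense \emph{front} of order $f_v$, eliminates $P_v$, and passes an update on $B_v\times B_v$ to the parent. In the indefinite case, variables that cannot be eliminated safely are \emph{delayed}: they are passed to the parent as well.

\section{Sign-Splitting Elimination}\label{Sec:alg}

Both algorithms rest on the following lemma. It eliminates all but $2t$ variables with no growth, using only directions that satisfy $t$ prescribed linear constraints.

\begin{lemma}[Sign splitting]\label{Le:split}
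Let $F\in\R^{m\times m}$ be symmetric and $E\in\R^{t\times m}$. In $O(m^3+tm^2)$ flops one can compute an integer $k\ge m-2t$, an orthogonal $V$, a lower trapezoidal $X\in\R^{m\times k}$ and a signature matrix $D$ such that
\begin{equation}\label{Eq:split}
V^TFV=XDX^T+\diag(0_k,F'),\qquad EV=[\,0_{t\times k},\ E'\,],
\end{equation}
with $\|X\|^2\le\|F\|$ and $\|F'\|\le\|F\|$.
\end{lemma}
\begin{proof}
Write $F=V_0\diag(\Lambda_+,-\Lambda_-)V_0^T$, with $V_0$ orthogonal and $\Lambda_\pm$ nonnegative diagonal of order $m_\pm$. Partition $EV_0=[E_+,E_-]$ accordingly, and put $k_\pm=\max(m_\pm-t,0)$. A QR factorization of $E_\pm^T$ gives an orthogonal $W_\pm$ such that the first $k_\pm$ columns of $E_\pm W_\pm$ vanish.

The matrix $W_\pm^T\Lambda_\pm W_\pm$ is positive semidefinite. Take a lower triangular Cholesky factor, with a zero column at each zero pivot, and let $X_\pm$ be its first $k_\pm$ columns. Then
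\[
W_\pm^T\Lambda_\pm W_\pm=X_\pm X_\pm^T+\diag(0,F_\pm).
\]
Both terms on the right are positive semidefinite, so each has norm at most $\|F\|$. Let $V$ be $V_0\diag(W_+,W_-)$ with the $k=k_++k_-$ eliminated columns moved to the front. Then \eqref{Eq:split} holds with $X$ a row permutation of $\diag(X_+,X_-)$, $D=\diag(I,-I)$ and $F'=\diag(F_+,-F_-)$.
\end{proof}

In floating point we obtain the Cholesky factor from a Householder QR factorization of $\Lambda_\pm^{1/2}W_\pm$, so the computation cannot break down.

\subsection{The Sparse Algorithm}
Lemma \ref{Le:split} alone keeps the fronts small, but the delayed block could grow in norm from one front to the next. We prevent this by first eliminating the eigendirections with large eigenvalues. Fix a threshold
\[
8\sqrt f\,a\le\theta\le9\sqrt f\,a.
\]

\medskip\noindent\textbf{Algorithm 1.} Visit the nodes, children before parents. At node $v$:
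\begin{enumerate}
\item Add the contributions of the children to the entries $a_{ij}$ with $i,j\in P_v\cup B_v$ and at least one of $i,j$ in $P_v$. This gives the front
\[
M_v=\begin{pmatrix}F&E^T\\E&C\end{pmatrix}.
\]
The block $F$ is indexed by $P_v$ and the delayed variables of the children, and $C$ by $B_v$.
\item Diagonalize $F$. Let $\Lambda$ hold the eigenvalues with $|\lambda|>\theta$, and let $G$ be $E$ times the corresponding eigenvectors. Set $C'=C-G\Lambda^{-1}G^T$.
\item Apply Lemma \ref{Le:split} to the restrictions of $F$ and $E$ to the remaining eigenvectors.
\item Pass the contribution $\begin{pmatrix}F'&E'^T\\E'&C'\end{pmatrix}$ to the parent.
\end{enumerate}

Let $V$ be the orthogonal transformation accumulated in steps 2 and 3. These steps give
\begin{equation}\label{Eq:front}
V^TFV=\diag\left(\Lambda,\ XDX^T+\diag(0,F')\right),\quad EV=[\,G,\ 0,\ E'\,],\quad C'=C-G\Lambda^{-1}G^T.
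\end{equation}
The reduced matrix is the sum of the unassembled entries of $A$ and the contributions not yet passed into a front. The variables indexing $F$ are coupled only to the front. Hence \eqref{Eq:front} is a stage of the form \eqref{Eq:stage}, with
\begin{equation}\label{Eq:Lv}
L_v=\begin{pmatrix}|\Lambda|^{1/2}&0\\0&X\\G\sign(\Lambda)|\Lambda|^{-1/2}&0\end{pmatrix},\qquad D_v=\diag(\sign(\Lambda),D).
\end{equation}
At most $2|B_v|$ variables are delayed. In particular, none remain at the root.

\subsection{The Dense Algorithm}
A dense matrix has no small boundary. Instead we look for a small set $T$ of variables such that, for most vectors $w$ supported on $T$, the whole of $Mw$ is a bounded linear function of its entries in $T$.

Given $K$, let $b=8\lceil n/(8K)\rceil$, so that $n\le Kb$. For a matrix $Y$ with $b$ orthonormal columns, let $\mathrm{select}(Y)$ be the $b$ row indices chosen by Householder QR with column pivoting on $Y^T$. The column norms are recomputed at each step.

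\medskip\noindent\textbf{Algorithm 2.} Set $M=A$. While the order $m$ of $M$ exceeds $3b$:
\begin{enumerate}
\item Compute a thin QR factorization $M(:,1:b)=Y_1R_1$, and let $I_1=\mathrm{select}(Y_1)$.
\item Choose $2b$ indices $J$ containing $\{1,\dots,b\}\cup I_1$. Extend the factorization to $M(:,J)=YR$, with $Y=[Y_1,Y_2]$. Compute $Z_0\in\R^{2b\times b}$ with orthonormal columns and $Y(I_1,:)Z_0=0$. Let $I_2=\mathrm{select}(YZ_0)$.
\item Choose $3b$ indices $T$ containing $J\cup I_2$. Order the variables as $J$, $T\setminus J$, $T^c$. Compute a thin SVD
\[
Y(T,:)=[U_1,U_2]\diag(\Sigma_1,\Sigma_2)[Z_1,Z_2]^T,
\]
where $\Sigma_1$ holds the $7b/4$ largest singular values. Set
\[
H=Y(T^c,:)Z_1\Sigma_1^{-1}U_1^T,\qquad E=\diag(Z_2^TR,\ I_b).
\]
\item Apply Lemma \ref{Le:split} to $F=M(T,T)$ and $E$. Set $Q_s=\diag(V,I)$ and $L_s=\begin{pmatrix}X\\HVX\end{pmatrix}$.
\item Replace $M$ by $Q_s^TMQ_s-L_sDL_s^T$ with its first $k$ rows and columns deleted.
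\end{enumerate}
Finally, factor the remaining matrix by Lemma \ref{Le:split} with $t=0$.

\medskip
We show in Section \ref{Sec:dense} that $\Sigma_1$ is invertible and that the deleted rows and columns are zero. Since $E$ has $5b/4$ rows, each round eliminates $k\ge3b-5b/2=b/2$ variables. The loop therefore runs at most $2n/b\le2K$ times.

\subsection{Operation counts}

\begin{theorem}\label{Th:cost}
In Algorithm 1 the front at $v$ has order at most $5f_v$. The factorization takes $O(\sum_vf_v^3)$ flops, while the storage and each subsequent solve take $O(\sum_vf_v^2)$. Algorithm 2 takes $n^3/3+O(n^3/K)$ flops for $1\le K\le n$.
\end{theorem}
\begin{proof}
Each child $w$ of $v$ delays at most $2|B_w|\le2f_v$ variables. This bounds the front, and the sparse counts follow.

In a round of Algorithm 2, the symmetric update of $M(T^c,T^c)$ costs $k(m-3b)(m-3b+1)$ flops. As $k\le3b$, this is at most $\sum_{j=m-k+1}^mj^2$. These updates total at most $n^3/3+O(n^2)$. All other work in a round involves only $m\times O(b)$ matrices and costs $O(mb^2)$. It totals $O(n^2b)=O(n^3/K)$.
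\end{proof}

\begin{corollary}\label{Co:classes}
Algorithm 1 has the following costs, which have the same order as the standard bounds for Cholesky factorization.
\begin{enumerate}
\item If $a_{ij}=0$ for $|i-j|>\beta\ge1$, it takes $O(n\beta^2)$ flops and $O(n\beta)$ storage.
\item Given a tree decomposition of the graph of $A$ of width $\tau\ge1$, it takes $O(n\tau^2)$ flops and $O(n\tau)$ storage.
\item On square and cubic grids, it takes $O(n^{3/2})$ and $O(n^2)$ flops, respectively.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first case, use a path of consecutive blocks of $\beta$ indices. Then $f\le2\beta$.

For the second, root the decomposition and assign each index to its highest bag. After subdividing bags, this is an assembly tree with $|P_v|\le1$ and $|B_v|\le\tau+1$. Working upwards, cut off a subtree as soon as its uncut part owns more than $\tau$ indices, and merge each resulting piece into one node. There are at most $n/(\tau+1)+1$ pieces, each owning at most $2\tau+1$ indices. Insert empty nodes to make the tree binary again. This at most doubles the number of nodes, and $f\le3\tau+2$.

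For the third, use nested dissection \cite{George}. In dimension $d$, the at most $2^j$ nodes at depth $j$ have $f_v=O((n/2^j)^{1-1/d})$.
\end{proof}

\section{Analysis of Sign-Splitting Elimination}\label{Sec:analysis}

\subsection{Growth in the sparse algorithm}
The only operation that changes the entries between boundary variables is the update $G\Lambda^{-1}G^T$. Those entries later become couplings, which feed into further updates. This feedback could compound along the tree. It does not, because orthogonal transformations conserve the total squared coupling of each boundary variable, and each part of that total is used in at most one update.

We prove the bound for slightly perturbed runs, so that it will also cover rounding errors. Call a run \emph{admissible} if, at each node $v$, the identities \eqref{Eq:front} hold with $V$ orthogonal for the blocks of $M_v+\Delta_v$, where $\Delta_v$ is symmetric and
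\[
\|\Delta_v\|\le\frac a{4N},\qquad\|\Lambda^{-1}\|\le\frac1\theta,\qquad\|X\|^2\le2\theta,\qquad\|F'\|\le2\theta.
\]
By Lemma \ref{Le:split}, the exact run is admissible.

\begin{theorem}\label{Th:sparse}
In an admissible run, every node satisfies
\[
\|M_v\|\le22\sqrt f\,a,\qquad\|L_v\|^2\le22.5\sqrt f\,a.
\]
In particular $\rho\le23\sqrt f$. The bound on $M_v$ uses admissibility only at the nodes visited before $v$.
\end{theorem}
\begin{proof}
Extend all matrices with rows or columns indexed by a boundary set with zeros, so that these indices range over $\{1,\dots,n\}$. At any moment, let $\mathcal G=[G_w]$ collect the columns of $G_w$ over the visited nodes $w$. Let
\[
\Gamma=\sum_{w\text{ visited}}\left(G_w\Lambda_w^{-1}G_w^T-\Delta_w(B_w,B_w)\right).
\]
Call a visited node \emph{pending} if its parent has not been visited. For an index $j$ whose owner has not been visited, define
\[
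s_j^2=\|\mathcal G(j,:)\|^2+\sum_{w\text{ pending}}\|E'_w(j,:)\|^2.
\]
We claim that $s_j\le2a$ at all times. Once the owner of $j$ is visited, row $j$ of $\mathcal G$ no longer changes. So the claim implies that \emph{every} row of $\mathcal G$ has norm at most $2a$.

Assume the claim just before the visit to $v$. Each column $g$ of $\mathcal G$ has at most $f$ nonzero entries. By the Cauchy--Schwarz inequality, for every $z\in\R^n$,
\[
\|\mathcal G^Tz\|^2\le f\sum_g\sum_jg_j^2z_j^2\le4fa^2\|z\|^2.
\]
Thus $\|\mathcal G\|\le2\sqrt f\,a$. Consequently, for every $j$,
\begin{equation}\label{Eq:Gamma}
\|\Gamma(j,:)\|\le\frac{\|\mathcal G\|\,\|\mathcal G(j,:)\|}\theta+\frac a4\le\frac{3a}4.
\end{equation}

Among the indices whose owners remain unvisited, the visit to $v$ changes $s_j$ only for $j\in B_v$. Row $j$ of the block $E$ of $M_v$ consists of the rows $E'_w(j,:)$ of the children, together with the entries $(A-\Gamma)(j,P_v)$. Indeed, every node whose boundary meets $P_v$ is a proper descendant of $v$. For the same reason, the entries $\Gamma(j,P_v)$ never change again.

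The perturbation moves this row by at most $a/(4N)$. By \eqref{Eq:front}, the perturbed row has the same norm as $[G_v(j,:),E'_v(j,:)]$. Hence
\[
s_j^{\rm new}\le\left(s_j^2+\|(A-\Gamma)(j,P_v)\|^2\right)^{1/2}+\frac a{4N}.
\]
Apply this inequality at $v$ and at all earlier nodes whose boundary contains $j$. The sets $P_w$ are disjoint, and each piece $\Gamma(j,P_w)$ has kept the value it had when $w$ was visited. Minkowski's inequality and \eqref{Eq:Gamma} therefore give
\[
s_j^{\rm new}\le\|(A-\Gamma)(j,:)\|+\frac a4\le a+\frac{3a}4+\frac a4=2a.
\]
This proves the claim.

The front $M_v$ is a sum of four symmetric matrices.
\begin{itemize}
\item The delayed blocks $F'_w$ form a block diagonal matrix of norm at most $2\theta\le18\sqrt f\,a$.
\item The couplings $[E'_w]$ form an off-diagonal block with at most $f$ rows, each of norm at most $2a$. Its norm is at most $2\sqrt f\,a$.
\item The entries of $A$ have norm at most $\sqrt f\,a$.
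\item The blocks $C'_w$ add up to a principal submatrix of the part of $-\Gamma$ coming from the descendants of $v$. Its norm is at most $\|\mathcal G\|^2/\theta+\sum_w\|\Delta_w\|$.
\end{itemize}
Here $\|\mathcal G\|^2/\theta\le\sqrt f\,a/2$, and all perturbations together have norm at most $a/4$. So both $M_v$ and $M_v+\Delta_v$ have norm at most $22\sqrt f\,a$.

The two block columns of \eqref{Eq:Lv} occupy disjoint rows. Their squared norms are at most $\|\Lambda\|+\|G_v\|^2/\theta\le22.5\sqrt f\,a$ and $2\theta$, respectively.
\end{proof}

The factor $\sqrt f$ cannot be removed from a bound in terms of $a$, since the $f\times f$ matrix of ones has $\|A\|=\sqrt f\,a$. For a band matrix, the theorem bounds every entry of every front by $22(2\beta+1)\max_{i,j}|a_{ij}|$.

\subsection{Growth in the dense algorithm}\label{Sec:dense}
Greedy row selection does not control the smallest singular value independently of $n$, but it controls most of the others. Put
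\[
\nu=(4K)^{-4},\qquad\mu=3/\nu^2.
\]

\begin{lemma}\label{Le:select}
If $Y\in\R^{m\times b}$ has orthonormal columns, $m\le Kb$ and $I=\mathrm{select}(Y)$, then $\sigma_{7b/8}(Y(I,:))\ge(eK)^{-4}>\nu$.
\end{lemma}
\begin{proof}
After $i$ rows have been chosen, project all rows of $Y$ onto the orthogonal complement of the chosen ones. The squared norms of the projections sum to $b-i$, so the next pivot has square at least $(b-i)/m$. Therefore
\[
\det Y(I,:)^2\ge b!/m^b\ge(eK)^{-b}.
\]
All singular values of $Y(I,:)$ are at most one, so the left side is at most $\sigma_{7b/8}^{\,b/4}$.
\end{proof}

\begin{theorem}\label{Th:dense}
Every round of Algorithm 2 is well defined and is a stage of the form \eqref{Eq:stage}. The growth factor satisfies $\rho\le(4K)^{36K}$.
\end{theorem}
\begin{proof}
The rows $I_1$ of $YZ_0$ vanish, so $I_2$ is disjoint from $I_1$. Complete $Z_0$ to an orthogonal matrix $[Z_0',Z_0]$. Then
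\[
Y(I_1\cup I_2,:)\,[Z_0',Z_0]=\begin{pmatrix}B_{11}&0\\B_{21}&B_{22}\end{pmatrix}.
\]
The block $B_{11}$ has the singular values of $Y(I_1,:)$, which are at least those of its submatrix $Y_1(I_1,:)$. The block $B_{22}$ is $(YZ_0)(I_2,:)$. By Lemma \ref{Le:select}, each diagonal block has $7b/8$ singular values of size at least $\nu$.

Restrict each diagonal block, on both sides, to the corresponding singular vectors. This gives a block triangular matrix of order $7b/4$ whose inverse has norm at most $\nu^{-1}+\nu^{-2}$, because $\|B_{21}\|\le1$. Since $T\supseteq I_1\cup I_2$,
\begin{equation}\label{Eq:sigma}
\sigma_{7b/4}(Y(T,:))\ge\nu^2/2,\qquad\text{and so}\qquad\|H\|\le\mu.
\end{equation}

From $M(:,J)=YR$ and the definition of $H$,
\[
M(T^c,J)-HM(T,J)=Y(T^c,:)Z_2Z_2^TR.
\]
Together with the columns $T\setminus J$, this says that
\begin{equation}\label{Eq:residual}
M(T^c,T)-HF=\left[\,Y(T^c,:)Z_2,\ \ M(T^c,T\setminus J)-HM(T,T\setminus J)\,\right]E.
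\end{equation}
Let $V_1$ be the first $k$ columns of $V$, and let $X_1$ be the first $k$ rows of $X$. By \eqref{Eq:split}, $EV_1=0$ and $FV_1=VXDX_1^T$. So \eqref{Eq:residual} gives
\[
M(T^c,T)V_1=(HVX)DX_1^T.
\]
Hence the first $k$ columns of $Q_s^TMQ_s-L_sDL_s^T$ vanish, and so do its first $k$ rows.

Finally, $\|L_s\|^2\le(1+\mu^2)\|M\|$. The next reduced matrix has norm at most
\begin{equation}\label{Eq:perround}
(2+\mu^2)\|M\|\le10(4K)^{16}\|M\|\le\tfrac58(4K)^{18}\|M\|.
\end{equation}
There are at most $2K$ rounds, and the final factorization causes no growth.
\end{proof}

\subsection{Finite precision analysis}
In floating point we finish by replacing any diagonal entry of the computed $L$ that is exactly zero with $u\sqrt a$. Define
\[
(\rho_0,m_0,N_0)=\begin{cases}(23\sqrt f,\ f,\ N)&\text{for Algorithm 1},\\((4K)^{36K},\ n,\ 2K+1)&\text{for Algorithm 2}.\end{cases}
\]

\begin{theorem}\label{Th:fp}
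There is a polynomial $c$ with the following property. Let $\eta=N_0\,c(m_0)\,\rho_0\,u$, and suppose that $\eta\le1$. Then, for every nonzero symmetric $A$, the algorithm runs to completion within the costs of Theorem \ref{Th:cost}, with growth at most $\rho_0$. The computed factors satisfy
\[
A+\Delta A=Q\widehat LD\widehat L^TQ^T,\qquad\Delta A=\Delta A^T,\qquad\|\Delta A\|\le\eta\|A\|.
\]
Here $Q$ is exactly orthogonal, and $\widehat L$ is the nonsingular triangular matrix formed from the computed blocks as in Lemma \ref{Le:compose}. Thus $D$ has exactly the inertia of $A+\Delta A$. If $n\eta\le1$, the computed solution of $Ax=y$ satisfies
\[
\|y-A\widehat x\|\le n\eta\,\|A\|\,\|\widehat x\|.
\]
\end{theorem}
\begin{proof}
We enlarge $c$ whenever a smallness condition is needed.

\emph{Sign splitting.} Lemma \ref{Le:split} uses one eigendecomposition, Householder factorizations and matrix products. Its computed output therefore satisfies \eqref{Eq:split} for an exactly orthogonal $V$ within $\varepsilon$ of the computed one, after perturbing $F$ by $\varepsilon\|F\|$ and each row of $E$ by $\varepsilon$ times its own norm. The bounds on $X$ and $F'$ hold up to a factor $1+\varepsilon$. The inequality $k\ge m-2t$ depends only on dimensions, so the operation counts are unaffected.

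\emph{Algorithm 1.} Suppose the run is admissible before node $v$. Let $M_v$ be the exact sum of the computed contributions and the entries of $A$. By the proof of Theorem \ref{Th:sparse}, $M_v$ and each of its summands have norm $O(\sqrt f\,a)$. Insert the computed $\Lambda,G,X,F',E',C'$ and the exact $V$ into \eqref{Eq:front}, and use these identities to define $M_v+\Delta_v$. The assembly, the eigendecomposition and the sign splitting contribute at most $\varepsilon\sqrt f\,a$ to $\Delta_v$. The update of $C$ contributes at most $\varepsilon(\|M_v\|+\|M_v\|^2/\theta)$, which has the same form.

Thus $\|\Delta_v\|\le\varepsilon\sqrt f\,a\le a/(4N)$. The other three conditions hold as well, so the run remains admissible. Forming the first block column of \eqref{Eq:Lv} adds only relative errors $O(u)$ to its entries. Lemma \ref{Le:compose} now gives the backward error.

\emph{Algorithm 2.} The triangular factor computed in $\mathrm{select}(Y)$ is exact for a matrix within $\varepsilon$ of $Y$. Each pivot is, up to $\varepsilon$, at least the norm of every remaining column of that factor. The proof of Lemma \ref{Le:select} applies to the perturbed matrix and gives a squared determinant of at least $(0.9/(eK))^b$. Its singular values are at most $1+\varepsilon$, so we still have $\sigma_{7b/8}(Y(I,:))\ge\nu$.

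The rows $I_1$ of $YZ_0$ have norm at most $\varepsilon$ and are not selected. The rest of the derivation of \eqref{Eq:sigma} concerns singular values, which move by at most $\varepsilon$. Hence the computed $H$ has norm at most $\mu$.

Identity \eqref{Eq:residual} holds up to $\varepsilon\mu\|M\|$. The two block rows of $EV_1$ have norms at most $\varepsilon\|M\|$ and $\varepsilon$. In \eqref{Eq:residual} they are multiplied by matrices of norms at most $1$ and $(1+\mu)\|M\|$. So the deleted rows and columns have norm at most $\varepsilon\mu\|M\|$. The update itself commits an error of at most $\varepsilon\mu^2\|M\|$.

Therefore \eqref{Eq:stage} holds with $\|\Delta_s\|\le\varepsilon\mu^2\|M\|$. The factor $5/8$ in \eqref{Eq:perround} absorbs this error, and Lemma \ref{Le:compose} applies.

For either algorithm, replacing the zero diagonal entries changes $\widehat L$ by at most $u\sqrt a$. Since $\|\widehat L\|^2\le N_0\rho_0\|A\|$, the resulting change in the product is within the stated bound.

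\emph{The solve.} In the forward sweep, stage $s$ rotates a working vector $r$, solves for a block $\widehat z_s$ with the leading triangle of $\widehat L_s$, and updates the rest of $r$. Its error is at most $\varepsilon(\|r\|+\|\widehat L_s\|\|\widehat z_s\|)$. Up to the earlier errors, $\|r\|\le\|y\|+\|\widehat L\|_F\|\widehat z\|$. Summing over the stages,
\[
\|y-Q\widehat L\widehat z\|\le N_0\varepsilon\left(\|y\|+\|\widehat L\|_F\|\widehat z\|\right).
\]
In the backward sweep, the working vector is only extended and rotated. Its norm is thus at most $2\|\widehat x\|$, and the rotations commit a total error of at most $N_0\varepsilon\|\widehat x\|$. Including the errors of the triangular solves,
\[
\|D\widehat z-\widehat L^TQ^T\widehat x\|\le N_0\varepsilon\|\widehat L\|_F\|\widehat x\|.
\]
In particular $\|\widehat z\|\le2\|\widehat L\|_F\|\widehat x\|$, and hence
\[
\|y-(A+\Delta A)\widehat x\|\le N_0\varepsilon\left(\|y\|+\|\widehat L\|_F^2\|\widehat x\|\right).
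\]
The result follows from $\|\widehat L\|_F^2\le n\rho_0\|A\|$ and $\|y\|\le\|y-A\widehat x\|+\|A\|\|\widehat x\|$.
\end{proof}

By Weyl's inequality, the theorem applied to $A-\lambda I$ counts the eigenvalues of $A$ below $\lambda$ correctly, except for those within $\eta\|A-\lambda I\|$ of $\lambda$. Bisection therefore finds any chosen eigenvalue of the matrices in Corollary \ref{Co:classes}, at the cost of one factorization per bit.

\subsection{Numerical instability of reused random projections}
RCP \cite{FXG} draws one standard Gaussian matrix $\Omega\in\R^{p\times n}$. Regard each Schur complement $S$ as an $n\times n$ matrix padded with zeros. At each step, RCP chooses the column $j$ that maximizes $\|\Omega S(:,j)\|$. Let $\lambda=|s_{rj}|$ be the largest off-diagonal magnitude in that column, and let $\alpha=1/\sqrt2$. RCP pivots on $s_{jj}$ if $|s_{jj}|\ge\alpha\lambda$. Otherwise it pivots on $s_{rr}$ if $|s_{rr}|\ge\alpha\lambda$, and failing that on the $2\times2$ block.

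Theorem 4.2 and Corollary 4.1 of \cite{FXG} assert growth $n^{O(\log n)}$ with high probability for $p$ of order $\log n$. They rely on Lemma 4.1 there, whose proof treats $\Omega$ as Gaussian after conditioning on the pivot sequence. But the pivots depend on $\Omega$, and they can steer a large column into its kernel.

\begin{theorem}\label{Th:rcp}
There are constants $c_0,C_0>0$ such that, for all large $n$ and all $C_0\ln n\le p\le c_0n/\ln n$, some symmetric $n\times n$ matrix has the following property. With probability $1-O(1/n)$, RCP in exact arithmetic produces an entry larger than $e^{c_0n/p}\max_{i,j}|a_{ij}|$.
\end{theorem}
\begin{proof}
\emph{The matrix.} Put $m=2\cdot10^6p$, $\ell=\lfloor(n-43)/(4m)\rfloor$, $q=n^5$ and $\zeta=n^24^{-\ell}$. For each sign $\sigma=\pm$, take a family of $\ell m$ pairs of indices $(i^+,i^-)$. All pairs are disjoint and avoid $\{1,\dots,43\}$. Divide each family into $\ell$ phases of $m$ pairs, and let $\delta_i=4^{-j}$ in phase $j$.

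Let $h_i=e_{i^+}+e_{i^-}$. With sums running over the family $\sigma$, define
\[
x_\sigma=e_1+\sigma e_2+\sum_i\delta_i(e_{i^+}-e_{i^-}),\qquad A_\sigma=\sigma\Big(x_\sigma x_\sigma^T+q\sum_i\delta_ih_ih_i^T\Big).
\]
Let $Z$ be symmetric with $z_{11}=z_{13}=1$, with $z_{3j}=1/2$ for $4\le j\le43$, and with zeros elsewhere. Set $A=A_++A_-+\zeta Z$. Its entries are at most $n^5$ in magnitude.

Suppose that one index $i^{s_i}$, with $s_i=\pm$, has been eliminated from each pair in a set $P$ within family $\sigma$. By induction on $|P|$, these eliminations leave the other two terms of $A$ unchanged and turn $A_\sigma$ into
\begin{equation}\label{Eq:gadget}
\sigma\Big(\kappa xx^T+q\sum_{i\notin P}\delta_ih_ih_i^T\Big),\qquad x=x_\sigma-\sum_{i\in P}s_i\delta_ih_i,\qquad\frac1\kappa=1+\sum_{i\in P}\frac{\delta_i}q.
\end{equation}
Here $1/2\le\kappa\le1$ and $\|x\|_\infty\le1$. Write $r=\Omega x$. For $i\notin P$, the sketch of column $i^\pm$ is
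\begin{equation}\label{Eq:sketch}
\sigma\delta_i\,(q\,\Omega h_i\pm\kappa r).
\end{equation}

\emph{A descent process.} With probability $1-O(1/n)$, the following two statements hold. For each $h_i$, each $x_\sigma$ and each column of $Z$, the norm of its image under $\Omega$ is within a factor $1.4$ of $\sqrt p$ times its own norm. Also, the independent numbers $\|\Omega h_i\|$, which have bounded density, differ pairwise by at least $n^{-3}$. In particular $\sqrt p\le\|\Omega h_i\|\le2\sqrt p$.

Consider the process that takes the pairs in decreasing order of $\delta_i\|\Omega h_i\|$, and hence phase by phase, and chooses $s_i=\sign\langle\Omega h_i,r\rangle$. Each step changes the vector $r$ of its family according to
\[
\|r^{\rm new}\|^2=\|r\|^2-2\delta_i|\langle\Omega h_i,r\rangle|+\delta_i^2\|\Omega h_i\|^2.
\]
The vectors $\Omega h_i$ are independent of the $\Omega x_\sigma$. Given those and the norms $\|\Omega h_i\|$, the directions of the $\Omega h_i$ are independent and uniform. By the Paley--Zygmund inequality, each step has $|\langle\Omega h_i,r\rangle|\ge\|r\|/2$ with conditional probability at least $3/16$. By Azuma's inequality, with probability $1-O(1/n)$ every phase of each family has at least $m/10$ such steps.

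Put $B=4\sqrt{pm}\le n$. Consider a phase with step size $\delta$ that starts with $\|r\|\le4B\delta$, as the first phase does. The positive terms add at most $4pm\delta^2=B^2\delta^2/4$ to $\|r\|^2$ over the phase. So $\|r\|\le5B\delta$ throughout.

If $\|r\|$ stayed above $B\delta/2$, the favorable steps would subtract at least $mB\delta^2/20>17B^2\delta^2$, which is impossible. Thus $\|r\|\le B\delta/2$ at some point, and the phase ends with $\|r\|\le B\delta$. This is the starting condition for the next phase.

\emph{RCP follows this process.} During a phase with step size $\delta$, the sketches \eqref{Eq:sketch} in that phase have norms within $5B\delta$ of $q\delta\|\Omega h_i\|$. This error is less than half of the gap $q\delta n^{-3}$. Pairs of later phases have smaller sketches, and every other column has a sketch of norm $O(B\delta+\zeta\sqrt p)=o(q\delta)$.

So RCP selects the same pair as the process. By \eqref{Eq:sketch}, it also selects the same sign. The diagonal entry of the selected column has magnitude $q\delta+\kappa\delta^2$ and is the largest in that column, so it is the pivot.

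\emph{The unstable pivot.} After the last phase, both families have the same $\kappa$. Writing $\bar x_\pm$ for their final vectors $x$, the Schur complement is
\[
S=\kappa(\bar x_+\bar x_+^T-\bar x_-\bar x_-^T)+\zeta Z.
\]
Every column of the first term has a sketch of norm at most $2B4^{-\ell}\le2\zeta/n$. The third column of $Z$ has norm $\sqrt{11}$ and the others have norm at most $\sqrt2$. Since $\sqrt{11}/1.4>1.4\sqrt2$, RCP selects column 3.

Now $s_{33}=0$, $\lambda=s_{13}=\zeta$ and $s_{11}=\zeta$, so RCP pivots on $s_{11}$. As $s_{12}=2\kappa$ and $s_{22}=0$, the next Schur complement contains the entry $-4\kappa^2/\zeta$. The element growth is at least $4^\ell n^{-7}$, which exceeds $e^{c_0n/p}$ when $c_0$ is small enough.
\end{proof}

All the comparisons used in the proof are strict, so a small enough perturbation of $A$ gives a nonsingular example.

\section{Conclusions}\label{Sec:concl}
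Once local orthogonal transformations are allowed, symmetric indefinite matrices can be factored with guaranteed stability at a cost comparable to that of Cholesky factorization. In the sparse case, the fronts and the storage are bounded in advance, and the growth depends only on the largest front. In the dense case, the leading term $n^3/3$ is compatible with arbitrarily slow growth. Reusing one random projection to choose pivots does not give such a guarantee. It remains to improve the dependence on $K$ in the dense bound, and to find out how the sparse algorithm performs when it is combined with ordinary threshold pivoting.

\end{document}
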